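# Recovering Classical Continuation via Combinatorial Multivector Fields

Claude

*Autonomous unpublished manuscript*

## Abstract

Dey, Lipiński, Mrozek and Slechta track isolated invariant sets of multivector fields by a combinatorial analogue of Conley's continuation. We prove that, for multivector fields made of intervals of a cubical grid, the analogy is an equivalence. For each open subset of $\mathbb R^n$ and each grid size, we define a finite simplicial complex that records combinatorial continuations. The limit of these complexes under subdivision is weakly homotopy equivalent to Conley's space of isolated invariant sets of ordinary differential equations. Hence two isolated invariant sets are related by classical continuation exactly when their combinatorial models are related after subdivision, and the same holds for families with any number of parameters. If arbitrary multivectors are allowed, then the two continuation relations agree exactly when $n\le 2$.

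## 1 Introduction

The qualitative features of a differential equation are most useful when they survive changes in the equation. Conley theory [5] expresses this through the *continuation* of isolated invariant sets. Pairs consisting of a flow and an isolated invariant set form a topological space [5, 17, 21], and a continuation is a path in this space. Its path components are the continuation classes, its loops carry the monodromy of the Conley index, and its higher homotopy governs families with several parameters. The space is infinite dimensional and not Hausdorff. A computational model of continuation is among the goals named by Dowling, Kalies and Vandervorst [8].

Forman's combinatorial vector fields [9] and their generalization to multivector fields [16, 18] support a finite version of Conley theory. Building on a proposal in [18], Dey, Lipiński, Mrozek and Slechta [6] developed continuation in this setting and used it to track isolated invariant sets. Their notion also underlies the Conley–Morse persistence barcode [7]. Both papers are motivated by flows, but their theorems are combinatorial. They leave open whether every classical continuation can be seen combinatorially, and whether every combinatorial continuation reflects a classical one.

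The known links between multivector fields and flows concern one system at a time. A Forman field gives rise to a multivalued map [3] and to a semiflow [20] with the same Conley–Morse graph. Conversely, a flow induces a multivector field whose invariant sets give isolating blocks [19]. The most general result of this kind is due to Thorpe and Wanner [22], who note that the induced field can remain coarse at every resolution. Outer approximations [1, 14] certify continuation within a given family, wall labelings [11] describe a particular class of parameterized equations, and families of discrete gradients are studied in [15]. To our knowledge, none of these works identifies the classical continuation classes with combinatorial ones.

In this paper, we identify the entire weak homotopy type. We use cubical grids, and multivector fields whose multivectors are intervals in the face order, as in Freij's extension of Forman's theory [10]. Such fields, together with their index pairs, form a finite *continuation complex*. Its edge paths are continuations in the sense of [6]. Our main result, Theorem 7, states that the limit of these complexes under subdivision is weakly homotopy equivalent to Conley's space.

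The proof gives constructions in both directions. We realize combinatorial families by vector fields. We also discretize every compact family of isolated invariant sets on all sufficiently fine uniform grids, with no assumption of transversality or genericity (Theorem 15). The two constructions are inverse up to homotopy. Finally, we determine when the restriction to intervals matters. Arbitrary multivector fields give the same continuation classes for $n\le2$, but they create false continuations for every $n\ge3$ (Theorems 17 and 18).

For an example, consider an edge $e$ with endpoints $v$ and $w$. The three fields
$$\{\{v\},\{e,w\}\},\qquad \{\{v\},\{e\},\{w\}\},\qquad \{\{v,e\},\{w\}\}$$
continue the sink $v$ to the sink $w$. Their realization creates a source and a second sink, and then cancels the source against the first sink. In the other direction, rotate a planar linear saddle through a half turn. This loop of vector fields reverses the generator of the integral Conley index, so it is not contractible in Conley's space. By our theorem, it is represented by a closed sequence of combinatorial continuations that cannot be contracted on any grid.

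## 2 Classical and Combinatorial Dynamical Systems

In this section, we review both notions of continuation. Throughout, $\Omega\subseteq\mathbb R^n$ is open and nonempty. We write $|\cdot|$ for the $\ell^1$ norm and $\|\cdot\|$ for the maximum norm. Distances refer to $|\cdot|$ unless stated otherwise, and $Y^\varepsilon$ is the closed $\varepsilon$-neighborhood of $Y$. A *direction* is one of the vectors $\pm e_1,\dots,\pm e_n$. For a direction $d$, we put $v_d:=\langle v,d\rangle$.

A *vector field* is a locally Lipschitz map $f:\Omega\to\mathbb R^n$. Vector fields carry the topology of uniform convergence on compact sets. For a compact $N\subset\Omega$, let $\operatorname{Inv}_fN$ be the union of the full orbits in $N$. If $S=\operatorname{Inv}_fN$ lies in the interior of $N$, then $N$ is an *isolating neighborhood* and $S$ is an *isolated invariant set*. In that case $\operatorname{Inv}_{f'}N$ lies in any given neighborhood of $S$ for all $f'$ near $f$.

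**Definition 1 (Space of Isolated Invariant Sets).** The space $\Pi(\Omega)$ consists of the pairs $(f,S)$, where $S$ is an isolated invariant set of $f$. A basic neighborhood of $(f,S)$ consists of the pairs $(f',\operatorname{Inv}_{f'}N)$, where $N$ is a fixed isolating neighborhood of $S$ and $f'$ is near $f$. Two pairs are related by *classical continuation* if a path joins them.

The homotopy Conley index is constant along such paths [5, 21].

The *grid of level $m$* has step $h=5^{-m}$, and its cells are labeled by $\sigma\in\mathbb Z^n$. The cell $\sigma$ is the product of the points $\{h\sigma_i\}$ for even $\sigma_i$ and the segments $[h\sigma_i-h,h\sigma_i+h]$ for odd $\sigma_i$. Its *center* is $h\sigma$, and its *tile* is $h\sigma+[-h/2,h/2]^n$. For a set $A$ of cells, $N(A)$ is the union of their tiles. Let $X_m$ be the finite set of cells whose tiles lie in $\Omega\cap[-m,m]^n$.

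We use the terminology of [6, 16]. A set of cells is *convex* if it contains every cell lying between two of its members in the face order. The *closure* $\operatorname{cl}A$ is the set of all faces of cells of $A$, and the *mouth* is $\operatorname{mo}A:=\operatorname{cl}A\setminus A$. A *multivector field* $\mathcal V$ is a partition of the cells into convex sets, called *multivectors*. We require the cells outside $X_m$ to be singletons. A multivector $W$ is *regular* if $H_*(\operatorname{cl}W,\operatorname{mo}W)=0$ over a fixed field, and *critical* otherwise. The partition into singletons is denoted $\mathcal O$.

A *path* moves at each step to a face of the current cell or to a cell of the same multivector. A *solution* is a bi-infinite path. It is *essential* if no forward or backward tail lies in a single regular multivector. A *block* is a convex subset of $X_m$ that is a union of multivectors. For a block $A$, the union $\operatorname{Inv}_{\mathcal V}A$ of the essential solutions in $A$ is again a block. The sets of this form are the *isolated invariant sets*.

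**Definition 2 (Combinatorial Continuation).** Let $S_j$ be an isolated invariant set of $\mathcal V_j$ for $1\le j\le k$. Then $S_1$ *continues* to $S_k$ through these fields if, for each $j<k$, there is a common block $A_j$ of $\mathcal V_j$ and $\mathcal V_{j+1}$ with invariant parts $S_j$ and $S_{j+1}$.

This is the definition in [6, Section 4], where an index pair $(P,E)$ gives the block $P\setminus E$ and a block $A$ gives the index pair $(\operatorname{cl}A,\operatorname{mo}A)$. As in [6], an *atomic rearrangement* splits one multivector in two or merges two into one.

An *interval field* is a multivector field whose multivectors are intervals in the face order. Its critical multivectors are exactly the singletons. Forman fields are the interval fields whose multivectors have at most two cells.

For $d=\pm e_i$, define an involution by $\mu_d\sigma:=\sigma+d$ if $\sigma_i$ is even, and $\mu_d\sigma:=\sigma-d$ if $\sigma_i$ is odd. Involutions on different axes commute. An interval is the orbit of a cell under the $\mu_d$, with $d$ ranging over a set that has no two opposite directions. Thus an interval field $\mathcal V$ amounts to an assignment of such a set $I_{\mathcal V}(\sigma)$ to each cell, subject to
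$$I_{\mathcal V}(\mu_d\sigma)=I_{\mathcal V}(\sigma)\qquad\text{for all } d\in I_{\mathcal V}(\sigma).$$

A path of an interval field can be refined so that each nonconstant step changes one coordinate by one. Such a step is a *down-step* if the coordinate becomes even. Otherwise it is an *up-step* $\sigma\to\sigma+d$, and then $d\in I_{\mathcal V}(\sigma)$. Refining a path in a block keeps it in the block, so we assume that paths are refined whenever this is convenient.

**Lemma 3.** *If $I_{\mathcal V}$ is constant on a finite set $B$, then a path in $B$ changes multivector a bounded number of times.*

*Proof.* On an axis without a direction of $I_{\mathcal V}$, the coordinate changes at most once, from odd to even. On an axis with direction $d$, it passes from one $\mu_d$-pair to another only in direction $d$. ∎

## 3 Comparing Isolated Invariant Sets

In this section, we assemble combinatorial continuations into a complex and state the main result. As in the complex of Chari and Joswig [4], simplices record compatible combinatorial data. Here they also record the isolated invariant set being followed.

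**Definition 4 (Commuting Fields).** For a nonempty set $\mathbf V$ of interval fields, put
$$I^+(\sigma):=\bigcup_{\mathcal V\in\mathbf V}I_{\mathcal V}(\sigma),\qquad I^-(\sigma):=\bigcap_{\mathcal V\in\mathbf V}I_{\mathcal V}(\sigma).$$
The fields *commute* if no $I^+(\sigma)$ contains opposite directions, and $I_{\mathcal V}(\mu_d\sigma)=I_{\mathcal V}(\sigma)$ for all $\mathcal V\in\mathbf V$ and $d\in I^+(\sigma)$.

In this case $I^+$ and $I^-$ define interval fields $\mathcal V^+$ and $\mathcal V^-$. Each member of $\mathbf V$ cuts each $W\in\mathcal V^+$ into parallel pieces. We call $W$ *transient* if $I^-(W)\neq\emptyset$. An *essential solution of $\mathbf V$* is a solution of $\mathcal V^+$ with no tail in a single transient multivector. For a single field, this is the usual notion.

**Definition 5 (Continuation Complex).** The vertices of $\mathcal K_m$ are the pairs $(\mathcal V,A)$, where $\mathcal V$ is an interval field of level $m$ and $A$ is a block of $\mathcal V$. A set $\tau=\{(\mathcal V_j,A_j)\}$ is a simplex if the following hold:

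1. The fields $\mathcal V_j$ commute.
2. Every $A_j$ is a block of $\mathcal V^+$.
3. All $A_j$ contain the same essential solutions of $\{\mathcal V_j\}$.

We write $I_\tau^\pm$ and $\mathcal V^\pm_\tau$, and we speak of essential solutions of $\tau$. Every vertex $(\mathcal V,A)$ spans a simplex with the vertex $o_A:=(\mathcal O,A)$.

Each tile of level $m+1$ lies in one tile of level $m$. The resulting map $q$ on cells rounds $\sigma/5$ to the nearest lattice point. A check in one coordinate shows that $q$ preserves the face order and that $q\mu_d\sigma\in\{q\sigma,\mu_dq\sigma\}$. We define *subdivision* by
$$I_{\operatorname{sd}\mathcal V}:=I_{\mathcal V}\circ q,\qquad \operatorname{sd}A:=q^{-1}A.$$
Note that $N(\operatorname{sd}A)=N(A)$.

**Proposition 6.** *Each $\mathcal K_m$ is a finite simplicial complex, and $\operatorname{sd}:\mathcal K_m\to\mathcal K_{m+1}$ is a simplicial embedding.*

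*Proof.* Let $\tau'\subseteq\tau$ be nonempty, and let $W\in\mathcal V^+_\tau$ be transient. Then $I^+_{\tau'}$ is constant on $W$, and the pieces of $W$ are transient for $\tau'$. By Lemma 3, no essential solution of $\tau'$ has a tail in $W$. Thus every essential solution of $\tau'$ is one of $\tau$, and $\tau'$ is a simplex.

The properties of $q$ give conditions 1 and 2 for $\operatorname{sd}\tau$. Lemma 3, applied to $q^{-1}W$, shows that $q$ takes essential solutions of $\operatorname{sd}\tau$ to essential solutions of $\tau$. This gives condition 3. ∎

**Theorem 7.** *There are maps $\Phi_m:|\mathcal K_m|\to\Pi(\Omega)$ and homotopies $\Phi_{m+1}\circ\operatorname{sd}\simeq\Phi_m$ that induce a weak homotopy equivalence from the mapping telescope of $|\mathcal K_1|\to|\mathcal K_2|\to\cdots$ to $\Pi(\Omega)$. In particular, for every compact polyhedron $\Lambda$, they induce a bijection of homotopy classes*
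$$\varinjlim_m\,[\Lambda,|\mathcal K_m|]\;\longrightarrow\;[\Lambda,\Pi(\Omega)].$$
*The invariant set of $\Phi_m(\mathcal V,A)$ is isolated by $N(A)$, and its homotopy Conley index is $|\operatorname{cl}A|/|\operatorname{mo}A|$.*

We will describe maps into $|\mathcal K_m|$ as follows. A *combinatorial family* is a function $c$ from $\Lambda$ to the vertices of $\mathcal K_m$ such that $c(F)$ is a simplex for every nonempty $F$ of sufficiently small diameter. Restricting $c$ to the vertices of a fine triangulation gives a simplicial map $\bar c$. Two maps whose values always lie in a common simplex are homotopic. Hence the class of $\bar c$ does not depend on the triangulation. For the same reason, $\bar c\simeq\bar c'$ if $c$ and $c'$ are *contiguous*, meaning that $c(F)\cup c'(F)$ is a simplex for all small $F$.

## 4 Comparing via Realization

Now we construct $\Phi_m$. The use of tiles that the flow crosses in prescribed directions follows Mrozek and Wanner [20]; see also [11].

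### 4.1 Walls

Define the *standard field* of level $m$ by $s_i(x):=-\sin(\pi x_i/h)$. A *wall* is a closed facet shared by two tiles. One of the two cells is a face of the other, and $s$ crosses the wall toward the tile of the face. A vector field *respects* the wall if its normal component has the same strict sign as that of $s$ on the whole wall.

**Lemma 8.** *Partition the cells into classes, and suppose that $f$ respects all walls between different classes. Then orbits meet these walls at isolated times. At such a time, an orbit passes from the interior of $N(P)$ to the interior of $N(P')$, where some cell of the class $P'$ is a face of a cell of the class $P$. If $A\subseteq X_m$ is a convex union of classes, then $N(A)$ is an isolating neighborhood.*

*Proof.* Let $x$ lie on such a wall. The cells whose tiles contain $x$ form an interval $Q$. Let $J$ be the set of axes along which two adjacent cells of $Q$ belong to different classes. The class of a cell of $Q$ depends only on its coordinates in $J$.

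For every $i\in J$, the orbit through $x$ crosses transversally from the odd side to the even side. It therefore passes from the class of $\max Q$ to the class of $\min Q$. If $x\in\partial N(A)$, then $Q\not\subseteq A$. By convexity, $\max Q$ or $\min Q$ is outside $A$, so the orbit is not contained in $N(A)$. ∎

For a convex $A\subseteq X_m$, let $\mathcal C(A)\subset\Pi(\Omega)$ consist of the pairs $(f,\operatorname{Inv}_fN(A))$ such that $f$ respects the walls between $A$ and its complement. This set is homeomorphic to a convex set of vector fields, so it is contractible. The standard fields of levels $m$ and $m+1$ cross walls of level $m$ in the same direction. Hence $\mathcal C(\operatorname{sd}A)=\mathcal C(A)$. We use these sets to control base points.

### 4.2 From Simplices to Vector Fields

The *spine* $\operatorname{sp}W$ of an interval $W$ is the convex hull of its centers. Both $\operatorname{sp}W$ and $N(W)$ are products of segments, possibly degenerate, which we call their *sides*.

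Choose $\eta\in(0,1/2]$. For each simplex $\tau$ and direction $d$, choose a Lipschitz function $a^\tau_d:\mathbb R^n\to[0,1]$ such that:

- $a^\tau_d=0$ on the tile of $\sigma$ whenever $d\notin I_\tau^-(\sigma)$;
- $a^\tau_d=1$ on $\operatorname{sp}W$ whenever $W\in\mathcal V^+_\tau$ and $d\in I^-_\tau(W)$.

These choices form a convex set, and we need two of them. The *wide* choice is
$$a^\tau_d(x)=\min\Big(1,\ \tfrac{10}{h}\operatorname{dist}_\infty\big(x,\,N(\{\sigma: d\notin I^-_\tau(\sigma)\})\big)\Big).$$
For the *narrow* choice, let $\chi_W(x)=\prod_i\chi_{W,i}(x_i)$. Here $\chi_{W,i}$ is a Lipschitz cutoff that equals $1$ near the $i$-th side of $\operatorname{sp}W$ and vanishes outside the interior of the $i$-th side of $N(W)$. Then $a_d^\tau$ is the sum of the $\chi_W$ over all $W\in\mathcal V^+_\tau$ with $d\in I^-_\tau(W)$.

Every $z\in|\mathcal K_m|$ is uniquely a convex combination, with weights $t_j>0$, of the barycenters of a flag $\tau_0\subset\dots\subset\tau_k$. Put
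$$f_z:=\eta s+\sum_jt_j\sum_d a_d^{\tau_j}\,d,\qquad \Phi_m(z):=\big(f_z,\operatorname{Inv}_{f_z}N(A)\big),$$
where $A$ is the block of any vertex of $\tau_k$.

**Proposition 9.** *The map $\Phi_m$ is well defined and continuous. Linear interpolation between two choices gives a homotopy.*

*Proof.* Fix a flag, and allow some weights to vanish. Let $W_0\subseteq\dots\subseteq W_k$ with $W_j\in\mathcal V^+_{\tau_j}$. We have $I^-_{\tau_k}\subseteq I^-_{\tau_j}\subseteq I^+_{\tau_0}$. So on $N(W_0)$, the field $f_z-\eta s$ is a nonnegative combination of the directions in $I^+_{\tau_0}(W_0)$. Each of these directions agrees with $s$ beyond the ends of the corresponding side of the spine. Hence, for $x\in N(W_0)$,
$$x_i\text{ is outside the $i$-th side of }\operatorname{sp}W_0\quad\Longrightarrow\quad (f_z)_i(x)\,s_i(x)>0.\tag{1}$$
In particular, $f_z$ respects the walls between multivectors of $\mathcal V^+_{\tau_0}$. By Lemma 8, each $N(A)$ is isolating, and orbits follow paths of $\mathcal V^+_{\tau_0}$.

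Suppose that a half-orbit stays in $N(W_k)$, where $W_k$ is transient for $\tau_k$. By Lemma 3, it eventually stays in a single $N(W_0)$. Its limit set $L$ is nonempty, compact and invariant. Each $x_i$ attains its extrema on $L$ at zeros of $(f_z)_i$, so (1) gives $L\subseteq\operatorname{sp}W_0$. But for $d\in I^-_{\tau_k}(W_k)$ we have $(f_z)_d\ge1-\eta>0$ on this spine. This is impossible at a point where $x_d$ is maximal on $L$.

Thus a full orbit in $N(A)$ follows an essential solution of $\tau_k$ in $A$. It therefore lies in $N(A')$ for every other block $A'$ of $\tau_k$. So one isolating neighborhood defines $\Phi_m$ on the whole closed simplex of the flag, for all choices at once. Both claims follow. ∎

Unless stated otherwise, $\Phi_m$ uses the narrow choice and $\eta=1/2$.

**Proposition 10.** *There is a homotopy $\Phi_m\simeq\Phi_{m+1}\circ\operatorname{sd}$ that keeps the image of each $o_A$ in $\mathcal C(A)$. The homotopy Conley index of $\Phi_m(\mathcal V,A)$ is $|\operatorname{cl}A|/|\operatorname{mo}A|$.*

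*Proof.* The wide functions $a_d^\tau$ of level $m$ are also a valid choice for $\operatorname{sd}\tau$ at level $m+1$. By Proposition 9, we may use them at both levels. It remains to interpolate linearly between the two standard fields.

Let $W\in\mathcal V_{\tau_k}^+$. At points of $N(W)$ closer than $h/10$ to a facet, the normal components of both standard fields have the same strict sign. The remaining terms do not oppose this sign. So the walls of $N(W)$ are respected throughout the interpolation. Considering extrema of coordinates as before, a compact invariant subset of $N(W)$ stays at least $h/10$ away from the facets. If $d\in I^-_{\tau_k}(W)$, then the $d$-component of the field is at least $1-\eta$ there, so that subset is empty. The last paragraph of the proof of Proposition 9 now applies. At $o_A$, only positive combinations of the standard fields occur.

For the index, it suffices to consider $o_A$. By Lemma 8, the sets $N(\operatorname{cl}A)$ and $N(\operatorname{mo}A)$ are positively invariant under $s$ on $\mathbb R^n$, and they form an index pair for $\operatorname{Inv}_sN(A)$. For a closed set $P$ of cells, the inclusion $|P|\subset N(P)$ is a homotopy equivalence. A homotopy inverse maps each tile affinely onto its cell, coordinate by coordinate. ∎

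## 5 Comparing via Discretization

In this section, we construct the inverse of realization. We first replace a vector field by one that moves along coordinate directions in a fine staircase. We then round the staircase to an interval field.

### 5.1 Rounding

Fix $\kappa>0$. A function $u:\mathbb Z^n\to\mathbb R^n$ is *slow* if it vanishes outside $X_m$ and
$$\|u(\mu_d\sigma)-u(\sigma)\|\le2^{-n}\kappa\qquad\text{whenever } u_d(\sigma)\ge\kappa.$$
In the latter case we call $\{\sigma,\mu_d\sigma\}$ a *link* of direction $d$. The components of the graph of links are the *clusters* of $u$.

Along a chain of $2^n$ links, $u$ varies by at most $\kappa$, so no two of the links have opposite directions. The chain therefore stays in an interval and must repeat a cell. It follows that $u$ varies by at most $\kappa$ on every cluster. Put
$$I_u(\sigma):=\{d:\ u_d\ge5\kappa\text{ somewhere in the cluster of }\sigma\}.$$
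If $d\in I_u(\sigma)$, then $u_d(\sigma)\ge4\kappa$, so $\mu_d\sigma$ is in the same cluster. Hence $I_u$ defines an interval field $\mathcal V(u)$.

**Lemma 11.** *Let $\mathcal U$ be a set of slow functions, any two of which differ by at most $\kappa$ in the maximum norm at every cell. Then their fields commute, and the following hold for each $u\in\mathcal U$.*

1. *If $u_d(\sigma)\ge6\kappa$, then $d\in I^-(\sigma)$. If $d\in I^+(\sigma)$, then $u_d(\sigma)\ge3\kappa$.*
2. *A closed path of $\mathcal V^+$ along which $u$ varies by at most $\kappa$ lies in one multivector.*

*Proof.* Statement 1 follows from the thresholds. It excludes opposite directions in $I^+(\sigma)$. It also shows that $\{\sigma,\mu_d\sigma\}$ is a link of every member of $\mathcal U$ when $d\in I^+(\sigma)$. Thus the fields commute.

Let $D$ be the set of directions of the up-steps of the closed path. For $d\in D$ we have $u_d\ge2\kappa$ along the whole path, so $D$ has no opposite directions. On an axis without up-steps, the coordinate is constant. On an axis with direction $d\in D$, a passage to another $\mu_d$-pair could not be undone. Hence every nonconstant step is some $\mu_d$ with $d\in D$, and it is a link of every member of $\mathcal U$. So $I^+$ is constant along the path and contains $D$. ∎

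### 5.2 Approximate Orbits and Staircases

An *$\varepsilon$-orbit* of $f$ is a continuous curve such that
$$\Big|x(t')-x(t)-\int_t^{t'}f(x)\Big|\le\varepsilon\qquad\text{whenever } 0\le t'-t\le1.$$
Suppose that $\varepsilon_k\to0$ and $f_k\to f$. By the Arzelà–Ascoli argument, any sequence of $\varepsilon_k$-orbits of $f_k$ in a fixed compact set has a subsequence converging locally uniformly to an orbit of $f$.

Let $\gamma(\lambda)=(f_\lambda,S_\lambda)$ be a continuous map from a compact polyhedron $\Lambda$ to $\Pi(\Omega)$. A *chart* is a pair $(C,N)$ such that $C\subseteq\Lambda$ is compact and $N$ is an isolating neighborhood of $S_\lambda$ for all $\lambda\in C$.

**Lemma 12.** *Any finite set of charts can be enlarged by finitely many charts $(C_p,M_p)$ and $(C_p,N_p)$, with $M_p\subseteq N_p$ and with the interiors of the $C_p$ covering $\Lambda$, so that the following hold for all small $\varepsilon$.*

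1. *For any two of the charts $(C,N)$, $(C',N')$ and any $\lambda\in C\cap C'$, each full $\varepsilon$-orbit of $f_\lambda$ in $N^\varepsilon$ stays farther than $\varepsilon$ from the complement of $N'$.*
2. *For $\lambda\in C_p$, each finite $\varepsilon$-orbit of $f_\lambda$ in $N_p^\varepsilon$ with both ends in $M_p^\varepsilon$ stays farther than $\varepsilon$ from the complement of $N_p$.*

*The sets $C_p\times N_p$ can be taken inside any given neighborhood of $\{(\lambda,x):x\in S_\lambda\}$.*

*Proof.* Fix $\lambda_0$ and a small isolating neighborhood $N$ of $S_{\lambda_0}$. Suppose that statement 2 fails for arbitrarily small $\varepsilon$ and arbitrarily small compact neighborhoods $M$ of $S_{\lambda_0}$ and $C$ of $\lambda_0$. Shift time to the offending points and pass to a limit. We get an orbit segment of $f_{\lambda_0}$ in $N$ through a point of $\partial N$. In each time direction, it is infinite or ends in $S_{\lambda_0}$. So it extends to a full orbit in $N$, contradicting isolation.

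Thus statement 2 holds for some $M$ and $C$. Shrink $C$ until $(C,M)$ and $(C,N)$ are charts, and take a finite subcover. If statement 1 failed for arbitrarily small $\varepsilon$, then a limit would give a point of some $S_\lambda$, $\lambda\in C\cap C'$, outside the interior of $N'$. ∎

The next lemma adapts the chattering idea from the relaxation of differential inclusions [2] and from convex integration [12]. We need to control every solution of the staircase system, for all parameters at once. We give $\Lambda\times\mathbb R^n$ the sum metric.

**Lemma 13.** *Let $f:\Lambda\times\mathbb R^n\to\mathbb R^n$ be continuous with compact support, and let $0<\beta<\varepsilon/8$. There are compact sets $R_d\subset\Lambda\times\mathbb R^n$ and a number $\rho>0$ with the following properties.*

1. *The sets $R_d$ cover $\{|f|\ge\beta\}$, and $f_d>0$ on $R_d^\rho$.*
2. *Put $G(z):=|f(z)|\operatorname{conv}\{d:z\in R_d^\rho\}$ if $|f(z)|>2\beta$, and $G(z):=\{v:|v|\le2\beta\}$ otherwise. For all $\lambda$ and all $\theta\in[0,1]$, every Lipschitz curve whose velocity is almost everywhere within $\rho$ of $(1-\theta)f(\lambda,x)+\theta G(\lambda,x)$ is an $\varepsilon$-orbit of $f_\lambda$.*

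*Proof.* Let $\alpha:=\beta/(2n+3)$. Consider a point $z_j=(\lambda_j,x_j)$ with $|f(z_j)|\ge\beta$. Obtain $w_j\ne0$ from $f(z_j)$ by setting to zero all coordinates of modulus at most $\alpha$. Choose a linear form $\ell_j$ with coefficients $\pm1$ such that $\ell_j(f(z_j))=|f(z_j)|$. Put
$$\varphi_j^\pm(\lambda,x):=\pm\ell_j(x-x_j)+\tfrac12|x-x_j|+\operatorname{dist}(\lambda,\lambda_j).$$
Let $L_j:=\{\max\varphi_j^\pm\le r_j\}$ and $L_j^\circ:=\{\max\varphi_j^\pm<r_j\}$. We take $r_j>0$ so small that $L_j$ lies in the open set $U_j:=\{|f-f(z_j)|<\alpha/2\}$. Choose finitely many points $z_1,z_2,\dots$ whose sets $L_j^\circ$ cover $\{|f|\ge\beta\}$.

Divide $\mathbb R/\mathbb Z$ into closed arcs $J_{j,d}$ of length $(w_j)_d/|w_j|$, one for each $d$ with $(w_j)_d>0$. For $\delta>0$, define
$$R_d:=\bigcup_j\Big\{(\lambda,x)\in L_j\setminus\bigcup_{i<j}L_i^\circ\ :\ \ell_j(x)/\delta\in J_{j,d}\Big\}.$$
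These compact sets cover $\{|f|\ge\beta\}$, and $f_d>\alpha/2$ on $R_d$.

Let $G_0$ be defined like $G$, but with $\rho=0$. At a point of $U_j\cap R_d$ we have $f_d(z_j)>0$, and so $\ell_j(d)=1$. Hence, at points of $U_j$ with $|f|>2\beta$, every $v\in(1-\theta)f+\theta G_0$ satisfies
$$|f|-\alpha\le\ell_j(v)\le|v|\le|f|.\tag{2}$$
In this region $\varphi_j^+$ increases and $\varphi_j^-$ decreases along solutions, at rate at least $|f|/2-\alpha\ge\beta/2$.

Consider a uniform limit $x$ of solutions of $\dot x\in(1-\theta)f+\theta G_0$, where $\delta\to0$ and the parameters $\lambda,\theta$ converge. We claim that $|\dot x-f|\le4\beta$ almost everywhere. This is clear at times when $|f|\le2\beta$, because $|\dot x|\le\max(|f|,2\beta)$.

Where $|f|>2\beta$, the monotonicity of $\varphi_j^\pm$ passes to the limit. So the curve meets the sets $L_j\setminus L_j^\circ$ at isolated times. Near any other time, the approximating solutions stay in one set $L_j^\circ\setminus\bigcup_{i<j}L_i$. There $\ell_j$ strictly increases. Their velocity is therefore almost everywhere $v=(1-\theta)f+\theta|f|d$, where $\ell_j(x)/\delta\in J_{j,d}$.

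Let $\psi:\mathbb R/\mathbb Z\to\mathbb R^n$ have derivative $d-w_j/|w_j|$ on $J_{j,d}$. It exists because this derivative has mean zero. Along an approximating solution, the derivative of $x-\theta\delta\,\psi(\ell_j(x)/\delta)$ is
$$(1-\theta)f+\theta\big(|f|-\ell_j(v)\big)d+\theta\,\ell_j(v)\frac{w_j}{|w_j|}.$$
By (2) and the bound $|w_j-f|\le(n+\frac12)\alpha$, this is within $(2n+3)\alpha=\beta$ of $f$. The correction term tends to zero uniformly with $\delta$, which proves the claim.

Since $4\beta<\varepsilon/2$, compactness lets us fix $\delta$ so that all solutions for $G_0$ are $\varepsilon/2$-orbits. It remains to choose $\rho$. We use the following form of the convergence theorem [2, Section 1.4]. If uniformly Lipschitz curves converge to $x$, and at almost every time their velocities approach a compact convex set, then $\dot x$ lies in that set almost everywhere.

The sets $R_d$ are closed. So if $z'\to z$ and $\rho\to0$, then $G(z')$ eventually lies in any neighborhood of $G_0(z)$. Limits of the curves in statement 2, as $\rho\to0$, are therefore solutions for $G_0$. By compactness, both statements hold for small $\rho$. ∎

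### 5.3 The Discretization Protocol

**Discretization Protocol.** Given $\gamma:\Lambda\to\Pi(\Omega)$ and a finite set of charts, proceed as follows.

1. Apply Lemma 12. Multiply all $f_\lambda$ by a Lipschitz cutoff $\zeta:\Omega\to[0,1]$ that has compact support and equals $1$ near the isolating neighborhoods of all charts. This changes $\gamma$ by a homotopy. Take $\varepsilon$ so small that Lemma 12 still holds.
2. Choose $\beta$ and apply Lemma 13. Put $g:=\sum_db_d\,d$, where $b_d$ is continuous with values in $[0,1]$, equals $1$ on $R_d^{\rho/4}$, and vanishes outside $R_d^{\rho/2}$.
3. Fix $\kappa\in(0,1/6]$. For large $m$, the functions $\sigma\mapsto g_\lambda(h\sigma)$ are slow. Let $\mathcal V_\lambda$ be their interval fields.
4. For each $\lambda$, choose $p=p(\lambda)$ so that $C_p$ contains a ball about $\lambda$, of radius independent of $\lambda$. A *$\lambda$-walk* is a sequence of down-steps, constant steps, and up-steps $\sigma\to\sigma+d$ with $(g_\lambda)_d(h\sigma)>0$. Consider the finite $\lambda$-walks that have all centers in $N_p$ and whose first and last tiles meet $M_p$. Let $A_\lambda$ be the set of cells on these walks.

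For small $F\subseteq\Lambda$, the fields $\mathcal V_\lambda$, $\lambda\in F$, commute by Lemma 11. We call their essential solutions *$F$-solutions*. By the same lemma, an $F$-solution is a $\lambda$-walk for every $\lambda\in F$. In distance estimates, we identify cells with their centers.

**Lemma 14.** *Let $m$ be large. Every finite $\lambda$-walk is within Hausdorff distance $\varepsilon/2$ of an $\varepsilon$-orbit of $f_\lambda$, with corresponding ends at most $\varepsilon/2$ apart. If $F$ is small and $\lambda\in F$, then every $F$-solution is within Hausdorff distance $\varepsilon/2$ of a full $\varepsilon$-orbit of $f_\lambda$.*

*Proof.* Choose $r>0$ with $8r\le\min(\varepsilon,\rho)$, so small that over distance $4r$ the field $g$ varies by at most $\kappa$ and $f$ by at most $\beta$. Take $m$ so large that $nh<r$ and $2nh\max|f|\le\rho r$.

Starting from its initial time, cut the walk whenever it reaches distance at least $r$ from the previous cut point. For a solution, do this in both time directions from time $0$. Each piece has diameter at most $4r$.

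Consider a piece from a cut point $x$ to the next cut point $y$, and let $D$ be the set of directions of its up-steps. The segment $\{\lambda\}\times[x,y]$ lies in $R_d^\rho$ for every $d\in D$. For $d\notin D$ we have $(y-x)_d\le h$, because the walk cannot leave an even coordinate in direction $d$. So $(y-x)/|y-x|$ is within $2nh/r$ of $\operatorname{conv}D$. Traverse the polygon through the cut points at speed $\max(|f|,2\beta)$. Its velocity is within $\rho$ of $G$, so it is an $\varepsilon$-orbit.

It remains to consider an $F$-solution with a last cut point in one time direction. The cells visited infinitely often in that direction lie on a closed path within the final piece. By Lemma 11, they lie in one multivector, which cannot be transient. Hence $\|g\|<6\kappa\le1$ there, and so $|f|<\beta$. It follows that $|f|\le2\beta$ at the last cut point. Then $0\in G$ at that point, and we extend the polygon by a constant curve. ∎

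**Theorem 15.** *For all large $m$, the function $c(\lambda):=(\mathcal V_\lambda,A_\lambda)$ is a combinatorial family, and $\Phi_m\circ\bar c\simeq\gamma$. Moreover,*
$$S_\lambda\subseteq M_{p(\lambda)}\subseteq N(A_\lambda)\subseteq N_{p(\lambda)}.\tag{3}$$

*Proof.* Write $p=p(\lambda)$. By Lemmas 12 and 14, the centers of $A_\lambda$ are farther than $\varepsilon/2$ from the complement of $N_p$. Lemma 12, applied to one-point orbits, gives $M_p^\varepsilon\subseteq N_p$. So every cell whose tile meets $M_p$ lies in $A_\lambda$. This proves (3).

The margin $\varepsilon/2>nh$ leaves room for detours. If one cell of $A_\lambda$ is a face of another, then we can walk to the larger cell, descend through any intermediate cell, and continue from the smaller one. So $A_\lambda$ is convex. If $F\ni\lambda$ is small, $\sigma\in A_\lambda$ and $d\in I^+(\sigma)$, then we can insert the detour $\sigma\to\mu_d\sigma\to\sigma$. So $A_\lambda$ is a block of the field $\mathcal V^+$ associated with $F$.

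Next, let $F$ be small, let $\lambda'\in F$, and let $(C,N)$ be one of our charts with $C\cap F\ne\emptyset$. We claim that
$$\text{an $F$-solution lies in }A_{\lambda'}\iff\text{its centers lie in }N.\tag{4}$$
Take $\lambda\in C\cap F$, and note that $\lambda\in C_{p(\lambda')}$. Approximate the solution by a full $\varepsilon$-orbit of $f_\lambda$. By Lemma 12, if the centers lie in $N_{p(\lambda')}$, then they lie in $N$. If they lie in $N$, then they lie in $M_{p(\lambda')}$. This proves (4), and it follows that $c(F)$ is a simplex.

To construct the homotopy, use a fine triangulation of mesh less than $\rho/8$, the wide choice, and a small $\eta$. The field of $\Phi_m(\bar c(\lambda))$ has the form $\eta s+\sum_da_d\,d$. Recall that $nh<\rho/8$. If $a_d(x)>0$, then $g_d>0$ at a nearby center and parameter, so $(\lambda,x)\in R_d^\rho$. If $(\lambda,x)\in R_d$, then $g_d=1$ at all centers within $nh$ of $x$ and all parameters within $\rho/8$ of $\lambda$, so $a_d(x)=1$. For small $\eta$, the rescaled field
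$$\tilde f_\lambda:=\frac{\max(|f_\lambda|,\beta)}{\max(1,\sum_da_d)}\Big(\eta s+\sum_da_d\,d\Big)$$
is therefore within $\rho$ of $G$.

By Lemma 13, all orbits of $(1-\theta)f_\lambda+\theta\tilde f_\lambda$ are $\varepsilon$-orbits of $f_\lambda$. By Lemma 12, the neighborhoods of all charts at $\lambda$ remain isolating and share their invariant part. This gives a homotopy in $\Pi(\Omega)$. At $\theta=1$, the inclusions (3) identify the invariant set with that of $\Phi_m(\bar c(\lambda))$. Finally, deform the positive rescaling factor to $1$, which does not change the orbits. ∎

### 5.4 Discretizing a Realization

We now show that discretization undoes realization. The main point is that no essential solutions appear inside transient multivectors while we pass from one combinatorial model to the other.

**Proposition 16.** *Let $\Lambda_0\subseteq\Lambda$ be a subpolyhedron, and let $c_0:\Lambda_0\to|\mathcal K_{m_0}|$ be continuous. Suppose that $\gamma:\Lambda\to\Pi(\Omega)$ extends $\Phi_{m_0}\circ c_0$. For suitable choices in the protocol and all large $m$, we have $\bar c|_{\Lambda_0}\simeq\operatorname{sd}^{m-m_0}\circ\,c_0$.*

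*Proof.* In this proof, $s$ and the multivectors $W_j$ have level $m_0$, while $h=5^{-m}$. We write $q$ and $\operatorname{sd}$ for the iterated maps between the two levels.

A vertex is *leading* at $\lambda\in\Lambda_0$ if the barycentric coordinate of $c_0(\lambda)$ at that vertex is maximal. Choose a leading vertex for each $\lambda$, and call its block $B_\lambda$. For small $F$, all vertices leading somewhere in $F$ belong to the carrier of $c_0(\lambda)$, for every $\lambda\in F$. So the chosen vertices form a combinatorial family representing $c_0$.

For each vertex $(\mathcal V,A)$ of $\mathcal K_{m_0}$, supply the protocol with the chart $(C,N(A))$, where $C$ is the set on which this vertex is leading. Take $\zeta=1$ on $N(X_{m_0})$.

*The deformation.* Let $\tau_0\subset\dots\subset\tau_k$ and $t_0,\dots,t_k$ be the flag and weights of $c_0(\lambda)$. For $W_0\subseteq\dots\subseteq W_k$ as in Proposition 9, define on $N(W_0)$ the field
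$$v^{\alpha,\theta}_\lambda:=\alpha\eta\zeta s+\sum_jt_j\big(\theta+(1-\theta)\chi_{W_j}\big)\sum_{d\in I^-_{\tau_j}(W_j)}d.$$
Note that $v_\lambda^{1,0}$ is the cut-off field $f_\lambda$. We use three stages:

1. $v_\lambda^{\alpha,1}$, with $\alpha$ going from $0$ to $1$;
2. $v_\lambda^{1,\theta}$, with $\theta$ going from $1$ to $0$;
3. $(1-t)f_\lambda+tg_\lambda$, with $t$ going from $0$ to $1$.

No center of level $m$ lies on a wall of level $m_0$. Sampling at the centers therefore gives functions $u$ that depend continuously on a point of $\Lambda_0\times[0,3]$.

In the third stage, $g_d>0$ implies $f_d>0$. At all stages,
$$u_d(\sigma)>0\quad\Longrightarrow\quad q\sigma\text{ and }q\mu_d\sigma\text{ lie in the same }W_0.\tag{5}$$
Indeed, otherwise $d\notin I^+_{\tau_0}(q\sigma)$, and the two tiles share part of a wall of level $m_0$ on which $s_d<0$. This forces $u_d(\sigma)\le0$.

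*The constants.* Suppose that $W_k$ is transient for $\tau_k$, and let $d\in I^-_{\tau_k}(W_k)$. In the first stage, the $d$-component is at least $1/2$ on $N(W_0)$. In the second stage, this holds on the spine, and (1) holds off the spine. These facts remain true when some weights vanish. By compactness, the maximum norms of the fields of the first two stages have a lower bound $\omega\in(0,1]$ on all such sets $N(W_0)$.

Choose $\beta<\omega$ and $\kappa=\omega/12$ in the protocol. Then $\|g_\lambda\|=1$ on these sets. Since $f$ and $g$ never have components of opposite sign, at all three stages we get
$$\|u\|\ge6\kappa\ \text{ on }q^{-1}W_0\quad\text{whenever $W_k$ is transient.}\tag{6}$$
The fields are equicontinuous on the sets $N(W_0)$. So (5) implies that all $u$ are slow for large $m$.

*The pairs $(\mathcal V(u),\operatorname{sd}B_\lambda)$ form a combinatorial family.* Let $F\subset\Lambda_0\times[0,3]$ be small. Fix a point of $F$, with function $u$ and flag $(\tau_j)$. By Lemma 11, the fields over $F$ commute. By (5), each multivector of their $\mathcal V^+$ lies in one set $q^{-1}W_0$. All $B_\lambda$ that occur over $F$ are blocks of vertices of $\tau_k$, so their subdivisions are blocks of $\mathcal V^+$. It now suffices to show that $q$ takes essential solutions over $F$ to essential solutions of $\tau_k$.

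Suppose not. By Lemma 3, some essential solution has a tail in $q^{-1}W_0$, with $W_k$ transient. Take a closed path in $q^{-1}W_0$ through the cells that this tail visits infinitely often. We claim that, for large $m$, each coordinate takes at most two values on this path. Then $u$ varies by at most $\kappa$ along it. By Lemma 11 and (6), the path lies in one transient multivector, which is a contradiction.

To prove the claim, let $v$ be the current field in the first two stages, and let $v=v^{1,0}_\lambda$ in the third. Every up-step of direction $d$ starts at a cell with $u_d\ge3\kappa$. At that cell $v_d\ge\kappa'$, where $\kappa'>0$ is the smallest of $3\kappa$ and the minima of the $f_d$ on the sets $R_d^\rho$. This constant does not depend on $m$.

Call an axis $i$ *long* if the coordinate takes at least three values, and let $y$ be one of its nonextreme values. The path crosses both gaps adjacent to $y$ in both directions. So it has up-steps in both directions $\pm e_i$. These start at coordinate $y$ if $y$ is even, and at coordinates $y\mp1$ if $y$ is odd. We obtain two cells of the path with
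$$v_i\ge\kappa'\text{ at one},\qquad v_i\le-\kappa'\text{ at the other},\qquad\text{$i$-th coordinates within $1$ of $y$.}\tag{7}$$
Beyond either end of the $i$-th side of $\operatorname{sp}W_0$, the component $v_i$ does not take both signs. So $hy$ is within $h$ of that side. Hence the whole range of every long coordinate lies within $2h$ of the corresponding side.

For large $m$, the factors of all $\chi_{W_j}$ on long axes thus equal $1$ along the path. The other coordinates vary by at most $h$. So each $\chi_{W_j}$ varies by $O(h)$ along the path. Since $s_i$ depends only on $x_i$, the two values of $v_i$ in (7) differ by $O(h)$, with a uniform constant. This is impossible for large $m$, and the claim follows.

*The two ends.* At the end of the third stage, the family is $(\mathcal V_\lambda,\operatorname{sd}B_\lambda)$. The set $\operatorname{sd}B_\lambda$ consists of the cells with centers in $N(B_\lambda)$. By (4) and our choice of charts, this family is contiguous to $c|_{\Lambda_0}$.

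At the start of the first stage, $u$ is constant on each $q^{-1}W_0$, and hence on each cluster. So $\mathcal V(u)=\operatorname{sd}\mathcal V^-_{\tau_j}$, where $j$ is the least index with $t_0+\dots+t_j\ge5\kappa$. Since $t_j+\dots+t_k>1/2$, the barycentric coordinates at the vertices of $\tau_j$ have a uniform positive lower bound. Thus, over a small $F$, all these simplices $\tau_j$ and all leading vertices lie in one carrier $\tau$.

Adjoin to $\tau$ the vertices $(\mathcal V^-_{\tau'},B)$, where $\tau'$ is a face of $\tau$ and $B$ is a block occurring in $\tau$. This changes neither $I^+_\tau$ nor $I^-_\tau$, so the result is a simplex. Hence the initial family is contiguous to the subdivision of the family of leading vertices. ∎

The main result now follows.

*Proof of Theorem 7.* Propositions 9 and 10 provide the map $\Phi$ on the telescope and the statement about the index. Theorem 15, with $\Lambda$ a point, shows that $\Phi$ is surjective on path components.

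Apply Proposition 16 to $(\Lambda,\Lambda_0)=(D^{k+1},S^k)$. If the realization of a map $S^k\to|\mathcal K_{m_0}|$ extends over the disk, then so does a subdivision of that map. Hence $\Phi$ is injective on path components and on all homotopy groups.

For surjectivity on $\pi_k$ with $k\ge1$, it suffices to use base points $o_A$, since every component contains one. Let $\gamma:S^k\to\Pi(\Omega)$ satisfy $\gamma(\lambda_0)=\Phi_{m_0}(o_A)$. Run the protocol with the chart $(\{\lambda_0\},N(A))$, and make $\lambda_0$ a vertex of the triangulation.

Every direction of $\mathcal V_{\lambda_0}$ agrees in sign with the standard field of level $m_0$. As in (5), no multivector of $\mathcal V_{\lambda_0}$ crosses a wall of that level. So $A':=\operatorname{sd}^{m-m_0}A$ is a block of $\mathcal V_{\lambda_0}$. By (4), the vertices
$$o_{A'},\qquad(\mathcal V_{\lambda_0},A'),\qquad(\mathcal V_{\lambda_0},A_{\lambda_0})$$
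form an edge path.

The map $\Phi$ takes this path into $\mathcal C(A)$, and it does the same for the ray from $o_A$ to $o_{A'}$ in the telescope. The homotopy of Theorem 15 also keeps the image of $\lambda_0$ in $\mathcal C(A)$. Indeed, near $N(A)$ it only forms positive combinations of fields that respect the walls of $A$, and it follows the invariant part of $N(A)$. Since $\mathcal C(A)$ is contractible, the based class of $\gamma$ is in the image of $\Phi$.

Finally, a weak homotopy equivalence induces a bijection on homotopy classes of maps from any CW complex [13, Proposition 4.22]. The image of a compact polyhedron lies in a finite part of the telescope, which gives the stated direct limit. ∎

### 5.5 Continuation beyond Interval Fields

We finish by translating Theorem 7 into the language of Definition 2. Call a multivector field *tame* if each regular multivector $W$ can be divided into Forman pairs so that no closed path of the divided field in $W$ visits two pairs. Such a division is a proper refinement in the sense of [18]. Critical multivectors are not restricted. Interval fields are tame by Lemma 3. The subdivision of an isolated invariant set $S$ of an interval field $\mathcal V$ means $\operatorname{Inv}_{\operatorname{sd}\mathcal V}(\operatorname{sd}S)$.

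**Theorem 17.** *Every classical continuation class contains some $\Phi_m(\mathcal V,S)$, where $S$ is an isolated invariant set of an interval field $\mathcal V$. For two such pairs $(\mathcal V,S)$ and $(\mathcal V',S')$ of level $m$, the following are equivalent.*

1. *Their realizations are related by classical continuation.*
2. *After finitely many subdivisions, $S$ continues to $S'$ through atomic rearrangements of interval fields.*
3. *After finitely many subdivisions, $S$ continues to $S'$ through tame multivector fields.*

*If $\mathcal V$ and $\mathcal V'$ are Forman fields, then Forman fields suffice in statement 2.*

*Proof.* The vertices $(\mathcal V,A)$ and $(\mathcal V,\operatorname{Inv}_{\mathcal V}A)$ span a simplex, so the first assertion follows from Theorem 7. By the same theorem, statement 1 holds exactly when an edge path joins the two vertices after subdivision.

Consider an edge $\{(\mathcal V_0,A_0),(\mathcal V_1,A_1)\}$. By the proof of Proposition 6, the set $A_1$ is a block of $\mathcal V_0$ with the same invariant part as $A_0$. Halve intervals one at a time until $\mathcal V_0$ becomes $\mathcal O$, and then merge them to obtain $\mathcal V_1$. The set $A_1$ remains a block throughout. So statement 1 implies statement 2, which implies statement 3.

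Now take a continuation through tame fields $\mathcal V_j$ with blocks $A_j$. Replace each intermediate field by a Forman field $\mathcal W_j$, using the given pairs on regular multivectors and singletons on critical ones. Leave the two end fields unchanged. Essential solutions of $\mathcal W_j$ are essential for $\mathcal V_j$. So $A_{j-1}$ and $A_j$ have the same invariant part under $\mathcal W_j$. The vertices
$$(\mathcal W_j,A_{j-1}),\quad(\mathcal W_j,A_j),\quad o_{A_j},\quad(\mathcal W_{j+1},A_j)$$
therefore form an edge path, and statement 1 follows. Applying the previous paragraph to this path gives the last assertion. ∎

**Theorem 18.** *If $n\le2$, then every multivector field is tame, so Theorem 17 holds with arbitrary multivector fields in statement 3. If $n\ge3$, then some isolated invariant set of $\mathcal O$ continues combinatorially to the empty set, although its realization does not continue classically to the empty set.*

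*Proof.* Let $n\le2$, and let $W$ be a regular multivector. We use the usual tree–cotree argument. Suppose that $W$ contains a square. The sum of its coherently oriented squares is not a relative cycle. So some edge of $W$ is a face of exactly one square of $W$, and this pair has no other cofaces in $W$.

If $W$ has no squares, then it has a vertex, since otherwise $H_1\ne0$. As $H_0=0$, some edge of $W$ has exactly one endpoint in $W$. This pair has no other faces in $W$.

In either case, removing the pair leaves a convex set with zero relative homology. A path in $W$ either cannot enter the pair or cannot leave it. Tameness follows by induction.

Let $n\ge3$, and let $P\subset\Omega$ be a cubical thickening of a figure eight. By general position, a fine enough grid contains a figure eight $E\subset P$ whose loops represent the relators of
$$\langle a,b\mid(ab)^2a^{-3},\ (ab)^2b^{-5}\rangle.$$
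This is the binary icosahedral group, of order $120$. The matrix of exponent sums has determinant $-1$, so $H_*(P,E)=0$ with any coefficients. On the other hand, $\pi_1(P/E)$ is the group above.

The set $A$ of cells of $P$ not in $E$ is an isolated invariant set of $\mathcal O$. Merging $A$ into a single multivector makes it regular, so $A$ continues to the empty set. By Theorem 7, its realization has homotopy Conley index $P/E$. This space is not contractible, so no classical continuation to the empty set exists. ∎

## 6 Conclusion

Several questions remain. The Discretization Protocol works on every sufficiently fine grid, but our proof gives no bound on the required level. Can one bound it in terms of Lipschitz constants and a margin of isolation? The proof also relies on coordinate directions, and we do not know which complex should replace $\mathcal K_m$ on a triangulated manifold. Finally, we follow one isolated invariant set for as long as it continues. A version of Theorem 7 for Morse decompositions would be a natural route toward interpreting the barcodes of [6, 7] across bifurcations of differential equations.

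## References

[1] Z. Arai, W. Kalies, H. Kokubu, K. Mischaikow, H. Oka, and P. Pilarczyk. A database schema for the analysis of global dynamics of multiparameter systems. *SIAM J. Appl. Dyn. Syst.*, 8, 2009.

[2] J.-P. Aubin and A. Cellina. *Differential Inclusions*. Springer, 1984.

[3] B. Batko, T. Kaczynski, M. Mrozek, and T. Wanner. Linking combinatorial and classical dynamics: Conley index and Morse decompositions. *Found. Comput. Math.*, 20, 2020.

[4] M. K. Chari and M. Joswig. Complexes of discrete Morse functions. *Discrete Math.*, 302, 2005.

[5] C. Conley. *Isolated Invariant Sets and the Morse Index*. CBMS Regional Conference Series 38, AMS, 1978.

[6] T. K. Dey, M. Lipiński, M. Mrozek, and R. Slechta. Tracking dynamical features via continuation and persistence. arXiv:2203.05727, 2022.

[7] T. K. Dey, M. Lipiński, and M. Soriano-Trigueros. Conley–Morse persistence barcode: a homological signature of combinatorial bifurcations. arXiv:2504.17105, 2025.

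[8] K. A. Dowling, W. D. Kalies, and R. C. A. M. Vandervorst. Continuation sheaves in dynamics: sheaf cohomology and bifurcation. arXiv:2102.02198, 2021.

[9] R. Forman. Combinatorial vector fields and dynamical systems. *Math. Z.*, 228, 1998.

[10] R. Freij. Equivariant discrete Morse theory. *Discrete Math.*, 309, 2009.

[11] M. Gameiro, T. Gedeon, H. Kokubu, K. Mischaikow, H. Oka, B. Rivas, E. Vieira, and D. Gameiro. Global dynamics of ordinary differential equations: wall labelings, Conley complexes, and ramp systems. arXiv:2412.11078, 2024.

[12] M. Gromov. *Partial Differential Relations*. Springer, 1986.

[13] A. Hatcher. *Algebraic Topology*. Cambridge University Press, 2002.

[14] W. D. Kalies, K. Mischaikow, and R. C. A. M. Vandervorst. An algorithmic approach to chain recurrence. *Found. Comput. Math.*, 5, 2005.

[15] H. King, K. Knudson, and N. Mramor. Birth and death in discrete Morse theory. arXiv:0808.0051, 2008.

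[16] M. Lipiński, J. Kubica, M. Mrozek, and T. Wanner. Conley–Morse–Forman theory for generalized combinatorial multivector fields on finite topological spaces. *J. Appl. Comput. Topol.*, 7, 2023.

[17] J. T. Montgomery. Cohomology of isolated invariant sets under perturbation. *J. Differential Equations*, 13, 1973.

[18] M. Mrozek. Conley–Morse–Forman theory for combinatorial multivector fields on Lefschetz complexes. *Found. Comput. Math.*, 17, 2017.

[19] M. Mrozek, R. Srzednicki, J. Thorpe, and T. Wanner. Combinatorial vs. classical dynamics: recurrence. *Commun. Nonlinear Sci. Numer. Simul.*, 108, 2022.

[20] M. Mrozek and T. Wanner. Creating semiflows on simplicial complexes from combinatorial vector fields. *J. Differential Equations*, 304, 2021.

[21] D. Salamon. Connected simple systems and the Conley index of isolated invariant sets. *Trans. Amer. Math. Soc.*, 291, 1985.

[22] J. Thorpe and T. Wanner. Global dynamics via multivector fields on Lefschetz complexes. arXiv:2612.08978, 2026.
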